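# Finite Time Singularities from Analytic Boundary Conditions in AdS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that analytic boundary conditions make the planar AdS black hole, the AdS soliton and the Poincare patch nonlinearly unstable in every even dimension $D\geq4$. Arbitrarily small perturbations of the initial data force the boundary metric to become singular in finite time. For the main four dimensional example of Horowitz and Wang, the boundary curvature blows up at a time which tends to $2\pi/(3\sqrt3M^{1/3})$ as the amplitude goes to zero. The boundary metric itself stays uniformly close to the flat one, so the singularity is not preceded by exponential growth or by the collapse of a circle. It is emitted by the analytic continuation of the initial data to negative radius.

## 1 Introduction

The initial data and the boundary metric of a smooth asymptotically anti-de Sitter (AdS) solution must agree to all orders at the corner where they meet [1, 2, 3]. These corner conditions fix every time derivative of the boundary metric at $t=0$. An analytic boundary metric is therefore determined for as long as it exists [4].

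Horowitz and Wang [5] asked what this metric does when a static vacuum solution is slightly perturbed. With toroidal symmetry it can be written

$$ds^2|_{\rm bdy}=-dt^2+d\chi^2+F(t)\,d\phi^2, \tag{1.1}$$

and they computed up to twenty derivatives of $F$. For the planar black hole and the Poincare patch, the coefficients suggested at least exponential growth in four dimensions, and a zero of $F$ at finite time in six. For the soliton they were inconclusive. Confirming the instability was left as the main open problem, and to our knowledge it has remained open.

In this paper we prove that the instability exists, and determine its form, using the full nonlinear equations. Consider first the four dimensional black hole with $g_{\chi\chi}=r^2+a_2/r^2$. For every sufficiently small $a_2>0$ we show that the boundary curvature blows up at a finite time $t_*$, and that

$$t_*\to\frac{2\pi}{3\sqrt3\,M^{1/3}},\qquad \sup_{0\le t<t_*}|F(t)-1|\to0\qquad (a_2\to0). \tag{1.2}$$

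So the lifetime stays bounded as the perturbation is turned off, and the times $t\gg a_2^{-1/4}$ at which exponential growth was expected are never reached.

This is a special case of a theorem valid in all even dimensions. The theorem covers the four dimensional polynomial perturbations with the signs singled out in [5], most of the six dimensional ones, and the Poincare patch example. It also shows that the soliton is unstable, which answers a second question raised in [5]. There is no conflict with the stability theorem of Dunn and Warnick [6], in which the boundary metric is held fixed.

The idea is to continue the solution through the boundary to $r<0$. There the black hole has negative mass and a naked singularity, and (1.2) is the time light takes to travel from this singularity to the boundary. The unperturbed singularity does not radiate, but the perturbed one does.

That Einstein's equation can be made regular across the conformal boundary is due to Friedrich [1] in four dimensions, and to Anderson and Chruściel [7, 8] in higher even dimensions. We avoid their equations by going around the boundary in the complex plane. Our estimates use the familiar monotonicity of the Hawking mass, as in [9, 6].

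We state the theorem in the next section and apply it to four and six dimensions in Secs. 3 and 4. Sec. 5 contains the proof. The last section interprets the result and lists what remains open.

## 2 General Result

Let $D=n+2$ with $n\geq2$ even, and set the AdS radius to one. Let $d\chi^2$ and $d\phi^2$ be flat metrics on $T^k$ and $T^{n-k}$, where $1\le k<n$. Following [5], we take time symmetric data

$$ds^2|_{t=0}=\frac{dr^2}{\alpha\beta}+\alpha\,d\chi^2+r^2d\phi^2,\qquad w\equiv\frac1r,\qquad \alpha\equiv r^2H(w). \tag{2.1}$$

The function $H$ is free. The Hamiltonian constraint determines $\beta$ up to an integration constant, the coefficient of $w^{n+1}$. The area density of the torus is

$$R=|w|^{-n}H^{k/2}. \tag{2.2}$$

We write the spacetime metric as

$$ds^2=\frac1{w^2}\left[e^{2\sigma}(-d\eta^2+dx^2)+A^2d\chi^2+d\phi^2\right], \tag{2.3}$$

so that $F=A^{-2}$ on the boundary $w=0$. The static backgrounds depend only on $x$, with $w(0)=0$:

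$$\begin{aligned}&\text{black hole }(M>0),\ \text{Poincare patch }(M=0):&& A=1,\quad w_x=e^{2\sigma}=1-Mw^{n+1};\\ &\text{soliton [10] }(M>0,\ k=1):&& \sigma=0,\quad w_x=A,\quad A^2=1-Mw^{n+1}.\end{aligned}$$

We denote the background value of $H=A^2$ by $H_0$.

Each background continues to $x<0$, which we call the *mirror side*. Since $n+1$ is odd, this is the same solution with $M\to-M$. It ends at $x=-T_{\max}$, where $w=-\infty$. For $M>0$ the area vanishes there, and

$$T_{\max}^{\rm bh}=\int_0^\infty\frac{dy}{1+My^{n+1}}=\frac{\pi M^{-1/(n+1)}}{(n+1)\sin\frac{\pi}{n+1}},\qquad T^{\rm sol}_{\max}=\int_0^\infty\frac{dy}{\sqrt{1+My^{n+1}}}. \tag{2.4}$$

For the Poincare patch $T_{\max}=\infty$.

**Theorem.** *Choose a background and a finite $T$ with $0<T\le T_{\max}$. Let $w_T$ and $R_T$ be the background limits of $w$ and $R$ at $x=-T$. Let $H_\epsilon$, $\epsilon>0$, be a family of real data with the following properties.*

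*(i) $H_\epsilon=H_0+O(w^{n+2})$. On a fixed complex neighborhood of $(w_T,\infty)$, $H_\epsilon$ is holomorphic and tends to $H_0$ locally uniformly as $\epsilon\to0$. The integration constant in $\beta$ tends to its background value.*

*(ii) $H_\epsilon$ is analytic and positive on an interval $(w_\epsilon,0)$, with $w_\epsilon\geq-\infty$, and $H_\epsilon\to+\infty$ as $w\downarrow w_\epsilon$. The infimum $R_\epsilon$ of $R$ on this interval is positive, and $\liminf_{\epsilon\to0}R_\epsilon\geq R_T$.*

*Then for all small $\epsilon$ the Taylor series of $F$ converges near $t=0$ and continues analytically to a finite interval $[0,t_\epsilon)$, on which:*

*(a) $t_\epsilon\to T$ and $\sup|F-1|\to0$ as $\epsilon\to0$.*

*(b) The derivative $F^{(n/2+1)}$ is unbounded.*

*(c) If $R$ has a critical point in $(w_\epsilon,0)$, then $F^{(n/2)}$ is bounded. If it has none, and $H_\epsilon$ is monotonic near $w_\epsilon$, then $F^{(n/2)}$ is unbounded.*

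Two consequences hold in every even dimension. In both, $\alpha_0=r^2H_0$ and the integration constant is held fixed.

**Corollary 1.** *For the black hole or the soliton, let*

$$\alpha=\alpha_0+\epsilon\sum_{j=n}^N\frac{a_j}{r^j},\qquad (-1)^Na_N>0,\qquad k(N+2)\geq2n. \tag{2.5}$$

*Then the theorem applies with $T=T_{\max}$.*

*Proof.* Condition (i) is clear. For $w<0$ we have $H_0\geq1$, and the perturbation of $H$ is $\epsilon$ times a polynomial which is bounded below and tends to $+\infty$. So $H_\epsilon>0$ for small $\epsilon$. The last inequality in (2.5) keeps $R$ away from zero as $w\to-\infty$. Since $R_T=0$, (ii) holds with $w_\epsilon=-\infty$. ∎

If $k(N+2)>2n$, then $R\to\infty$ at both ends of the mirror side, so it has a critical point.

**Corollary 2.** *For any of the three backgrounds and any $T\in(0,T_{\max})$, the theorem applies to*

$$\alpha=\alpha_0+\frac{\epsilon\,r^2}{(1+|w_T|\,r)^{n+2}}. \tag{2.6}$$

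*Proof.* Here $H_\epsilon=H_0+\epsilon\,[w/(w-w_T)]^{n+2}$. This satisfies (i) and diverges at $w_T$. On $(w_T,0)$ the area is larger than in the background, so it exceeds $R_T>0$. ∎

The perturbation (2.6) is analytic for $r>0$ and changes $H$ by at most $\epsilon$ there. Thus arbitrarily small perturbations can produce a singularity arbitrarily soon.

## 3 4D Examples

For $n=2$ the scalar curvature of (1.1) is $2(\sqrt F)''/\sqrt F$. If it were bounded, then $\sqrt F$ would solve a linear equation with a bounded coefficient, and $F''$ would be bounded. So in four dimensions (b) always gives a curvature singularity.

### 3.1 Planar black hole

The last condition in (2.5) is now automatic. Hence every polynomial perturbation with $(-1)^Na_N>0$ and small amplitude makes the boundary singular, at a time tending to

$$T_{\max}=\frac{2\pi}{3\sqrt3\,M^{1/3}}\approx1.21\,M^{-1/3}. \tag{3.1}$$

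This includes the class $a_{2j}\geq0$, $a_{2j+1}\le0$ found in [5]. Only the sign of the last coefficient matters, so any nonzero polynomial is unstable for at least one sign of its amplitude.

For $\alpha=r^2+a_2/r^2$ we have $R^2=r^4+a_2$, which has no critical point on the mirror side. By (c), even $F'$ is unbounded. For $N>2$, $F'$ is bounded and $F''$ is not.

The coefficients in [5] give an informal check, which is not used in the proof. A singularity at (3.1) suggests that the ratio of successive terms linear in the perturbation should approach $(t/T_{\max})^6\approx0.32\,M^2t^6$. In units of $M^2t^6$, the published ratios are $0.17,\ 0.25$ for $a_2$ and $0.53,\ 0.40$ for $a_4$.

### 3.2 Pure AdS: Poincare patch

The example in [5] is $H=1+\epsilon w^4e^{-w}$ with $M=0$. Put $L=\log(1/\epsilon)$ and rescale $w$, $t$, $\chi$, $\phi$ by $L$, which is a symmetry of the background. Then

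$$H=1+L^4w^4e^{-L(1+w)},\qquad R^2=w^{-4}+L^4e^{-L(1+w)}. \tag{3.2}$$

We see that $H\to1$ locally uniformly on ${\rm Re}\,w>-1$. For $L\geq1$, the first term in $R^2$ is at least one when $-1\le w<0$, and the second is at least one when $w\le-1$. So the theorem applies with $T=R_T=1$.

In the original units, the boundary curvature blows up at

$$t_\epsilon=(1+o(1))\log(1/\epsilon). \tag{3.3}$$

The same is true if the data is given a mass of order $\epsilon^2$.

### 3.3 Soliton

Corollary 1 applies to the same polynomials as for the black hole. In particular, $\alpha=r^2-M/r+a_2/r^2$ with small $a_2>0$ produces a curvature singularity, at a time tending to

$$T_{\max}=\frac{\Gamma(1/3)\Gamma(1/6)}{3\sqrt\pi\,M^{1/3}}\approx2.80\,M^{-1/3}. \tag{3.4}$$

The mixed signs in the Taylor series found in [4, 5] therefore do not signal stability. As in those papers, the period of $\chi$ is adjusted to keep the tip smooth.

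## 4 6D Examples

### 4.1 Planar black hole

The three cases considered in [5] are $k=1,2,3$. Corollary 1 covers every degree $N\geq4$ for $k=2,3$, and every $N\geq6$ for $k=1$. In particular it covers

$$\alpha=r^2+\epsilon\left(\frac{a_4}{r^4}+\frac{a_6}{r^6}\right),\qquad a_4\geq0,\quad a_6>0, \tag{4.1}$$

in all three cases. The singularity forms at a time tending to $\pi M^{-1/5}/(5\sin\frac\pi5)\approx1.07\,M^{-1/5}$. Although the computed terms in $F-1$ are negative, $F$ stays close to one and no circle shrinks to zero size.

For $k=1$ we have $R^2=r^8+\epsilon(a_4r^2+a_6)$, which has no critical point on the mirror side. So $F''$ is unbounded, and so is the boundary curvature. For $k=2,3$ there is a critical point. The curvature is then bounded, but its first derivative is not.

### 4.2 Pure AdS: Poincare patch

Take $H=1+\epsilon w^6e^{-w}$ and rescale as before. With $y=-w$,

$$R^{2/k}=y^{-8/k}+L^6y^{6-8/k}e^{L(y-1)},$$

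which is at least one for all $y>0$ when $L\geq2$. So $F'''$ blows up at the time (3.3), for each $k$.

### 4.3 Soliton

Corollary 1 applies for $N\geq6$. The singularity forms at a time tending to $T^{\rm sol}_{\max}\approx1.55\,M^{-1/5}$.

## 5 Proof of the Theorem

We construct an analytic solution on both sides of the boundary. Its restriction to $w>0$ is a smooth asymptotically AdS solution with the given data, so its boundary metric is the one selected by the corner conditions.

We use the standard local theory of semilinear wave systems in two dimensions. Analytic data give an analytic solution, which continues as long as the fields and their first derivatives stay in a compact subset of the domain of the nonlinearity.

### 5.1 Equations and initial data

Let $\Box_0=\partial_x^2-\partial_\eta^2$, and let a dot between gradients denote the corresponding flat inner product. The evolution equations for (2.3) are

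$$\begin{aligned}\Box_0w&=(n+1)\frac{\partial w\cdot\partial w-e^{2\sigma}}{w}-k\,\frac{\partial w\cdot\partial A}{A},\\ \Box_0A&=n\,\frac{\partial w\cdot\partial A}{w}-(k-1)\frac{\partial A\cdot\partial A}{A},\\ \Box_0\sigma&=\frac{n(n+1)}2\,\frac{\partial w\cdot\partial w-e^{2\sigma}}{w^2}-nk\,\frac{\partial w\cdot\partial A}{wA}+\frac{k(k-1)}2\,\frac{\partial A\cdot\partial A}{A^2}.\end{aligned} \tag{5.1}$$

They propagate the constraints.

Where $A>0$ it is convenient to define

$$z=wA^{-k/n},\qquad \psi=\frac{\sqrt{k(n-k)}}{n}\log A,\qquad h=A^{-2k/n}e^{2\sigma}(-d\eta^2+dx^2).$$

Then $R=z^{-n}$. In terms of the two dimensional metric $h$, Einstein's equation reads

$$z\Box\psi=n\nabla z\cdot\nabla\psi,\qquad z\Box z=(n+1)(|\nabla z|^2-1),\qquad \left(\nabla_a\nabla_bz-z\nabla_a\psi\nabla_b\psi\right)^{\rm trace\ free}=0. \tag{5.2}$$

The remaining equation gives the curvature of $h$, and follows from the Bianchi identity where $\nabla z\neq0$.

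On the initial surface, $f=|\nabla z|^2$ obeys the Hamiltonian constraint $zf_z=(n+1)(f-1)+z^2\psi_z^2f$. Its solution is

$$f=e^{I}\left[1-mz^{n+1}+(n+1)z^{n+1}\int_0^z\frac{1-e^{-I}}{z^{n+2}}\,dz\right],\qquad I=\int_0^zz\psi_z^2\,dz, \tag{5.3}$$

with $m$ a constant. Since $\psi=O(z^{n+1})$, this is holomorphic at $z=0$.

Away from $w=0$ the constraint is a linear first order equation for $\beta$, which is regular when $H$ and $dR/dw$ are nonzero. For $k=1$ its leading coefficient is $r\alpha'+2(n-1)\alpha$, so it is also regular at the tip of the soliton. By (i), $\beta$ therefore converges to its background value on a complex neighborhood of any compact part of the background range of $w>w_T$.

To define $x$, keep $e^{2\sigma}$ the same function of $w$ as in the background, and solve

$$w_x=Ae^\sigma\sqrt\beta,\qquad A_x=\tfrac12H'(w)\,e^\sigma\sqrt\beta,\qquad w(0)=0,\quad A(0)=1.$$

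The $\eta$ derivatives vanish initially. The data is then holomorphic in $x$ and converges to the background near any compact interval on which the background is regular and $w>w_T$.

For the soliton we continue the data through the tip, with $w$ even and $A$ odd about it. If the background tip is at $x_1$, there is then a second copy of the boundary at $2x_1$.

### 5.2 The corner

The following is a nonlinear version of the recursion in Sec. 5 of [5]. It reflects the parity of the Fefferman-Graham expansion [11].

**Lemma 1.** *The $\eta$ derivatives of $(w,A,\sigma)$ at $\eta=0$, computed recursively from (5.1), have no poles at the boundary or at the tip.*

*Proof.* At the tip $k=1$, so the only singular terms in (5.1) are multiples of $\partial w\cdot\partial A/A$. If $w$ is even and $A$ is odd with a simple zero, this is regular and even. The claim follows by induction.

Near the boundary, use the gauge $h=-g^2f\,d\tilde t^{\,2}+dz^2/f$ with $g=1$ at $z=0$. Equations (5.2) give

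$$\begin{gathered}\psi_{\tilde t}=gf\Pi,\qquad \Pi_{\tilde t}=\Big(\partial_z-\frac nz\Big)(gf\psi_z),\qquad f_{\tilde t}=2gf^2\Pi\,z\psi_z,\\ \log g=-\int_0^zz(\psi_z^2+\Pi^2)\,dz,\end{gathered}$$

together with the Hamiltonian constraint, which these equations propagate.

Let $\mathcal S$ be the algebra of functions holomorphic at $z=0$ whose Taylor series contain no odd power below $z^{n+1}$. It is closed under exponentiation. If $p,q\in\mathcal S$, then so are

$$zq_z,\qquad p_zq_z,\qquad \int_0^zzp\,dz,\qquad \Big(\partial_z-\frac nz\Big)(pq_z).$$

For the last one, note that $pq_z$ has no even power below $z^n$, and that $\partial_z-n/z$ annihilates $z^n$.

Initially $\psi,\Pi,f\in\mathcal S$. By induction, all their $\tilde t$ derivatives lie in $\mathcal S$. We thus have a formal solution in powers of $\tilde t$ with regular coefficients.

The null coordinates $\eta\pm x$ solve $(\partial_{\tilde t}\mp gf\partial_z)(\eta\pm x)=0$, so they too are formal series with regular coefficients. Changing to these coordinates gives a regular formal solution of (5.1), which must agree with the one computed recursively. The second copy of the boundary is regular by reflection. ∎

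### 5.3 Evolution before time $T$

Take $T'<T$ close to $T$. Let $J=[-T',T]$ for the black hole and the Poincare patch, and $J=[-T',2x_1+T']$ for the soliton. In both cases $T\in J$.

**Lemma 2.** *Fix a sufficiently small $b>0$. For small $\epsilon$ there is a holomorphic solution on the domain*

$${\rm dist}(\eta,[0,T'])<b,\qquad {\rm dist}(x\pm\eta,J)<4b.$$

*As $\epsilon\to0$ it converges uniformly to the background, together with its first derivatives.*

*Proof.* Put $u=\eta-x$, $v=\eta+x$, $W=(w,A,\sigma)$ and $V=(W,W_u,W_v)$. Then (5.1) takes the form $W_{uv}=G(V)$, with $G$ holomorphic where $wA\neq0$.

Let $x_j$ be the background zeros of $wA$, namely $0$, and also $x_1$ and $2x_1$ for the soliton. Every slice $D_\eta$ of the domain at fixed $\eta$ contains the discs $|x-x_j|<3b$. If $V$ is holomorphic on $D_\eta$ and uniformly close to the background $V_0$, then $G(V)$ is holomorphic outside the discs $|x-x_j|\le b$.

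Subtract from $G(V)$ the principal part of its Laurent series in each annulus $b<|x-x_j|<3b$. The remainder $\tilde G(V)$ extends holomorphically to $D_\eta$. By Cauchy's formula and the maximum principle, $\tilde G$ is Lipschitz in the supremum norm on $D_\eta$, with a constant independent of $\eta$. Also $\tilde G(V_0)=G(V_0)$.

Now solve

$$\partial_vW_u=\partial_uW_v=\tilde G(V),\qquad \partial_\eta W=W_u+W_v$$

by integrating from $\eta=0$ along straight lines of constant $u$, $v$ and $x$ respectively. These lines stay in the domain by convexity. In the norm $\sup e^{-\lambda|\eta|}|V-V_0|$, the resulting integral operator has Lipschitz constant $O(1/\lambda)$. Fix $\lambda$ large. For small $\epsilon$ the operator is then a contraction of a small ball. Its fixed point is holomorphic and tends to $V_0$. The relation $W_x=W_v-W_u$ is preserved in $\eta$.

It remains to show that $\tilde G(V)=G(V)$. Suppose the Taylor coefficients of $V$ in $\eta$ agree with those of Lemma 1 through order $j$. Then the coefficients of $G(V)$ through order $j$ are regular in the discs, so nothing is subtracted at these orders. Hence the coefficients of $V$ also agree at order $j+1$. The principal parts therefore vanish to all orders at $\eta=0$. They are holomorphic in $\eta$, so they vanish identically. ∎

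In particular $F$ is analytic, and tends to one, on any compact subinterval of $[0,T)$.

### 5.4 The mirror side

We first fix some constants. Choose $d>0$ so small that, in the background, $A>0$ and $z_x>0$ for $|x|\le3d$. Apply Lemma 2 with $T'=T-2d$ and $b\ll d$, and define

$$u_1=T-4d,\qquad v_1=u_1-b,\qquad \Sigma=\{v\in\mathbb C:\ {\rm dist}(v,[u_1,T])\le b\},\qquad \Gamma=\partial\Sigma.$$

For $u\in[u_1,T]$, the background $z$ is holomorphic on $\Sigma$ with $z_v\neq0$, and its only zero is $v=u$. Lemma 2 provides the perturbed solution for $v\in\Sigma$ and $u$ near $u_1$.

Next choose $u_0<T$ close to $T$, and let $\delta$ be the background value of $R-R_T$ at $x=-u_0$. Using Lemma 2 again with $T'>u_0$ and a smaller width, we have the real solution for $u\le u_0$, $v\le v_1$, and it converges to the background.

From now on we take $\delta$ small first, and then $\epsilon$ small. The constants $c$, $C$ are independent of both, while $C_\epsilon$ may depend on both.

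On the mirror side write the two dimensional physical metric as $-\Omega^2du\,dv$, and set

$$\rho=-\frac1z,\qquad \kappa=\frac{\Omega^2}{2\rho_v},\qquad \mu=\rho^{n+1}|\nabla z|^2=-\frac{2R_u}{n\kappa},\qquad \theta=\rho^{n/2}\psi_u,\qquad \zeta=\rho^{n/2}\psi_v.$$

Here $R=\rho^n$, and $\rho^{n+1}-\mu$ is proportional to the Hawking mass. Equations (5.2) imply

$$\partial_v\log\kappa=\frac{n\zeta^2}{R_v},\qquad R_{uv}=-\frac{n+1}2\kappa\rho R_v,\qquad \theta_v=-\frac{R_u}{2R}\zeta,\qquad \zeta_u=-\frac{R_v}{2R}\theta, \tag{5.4}$$

and

$$\partial_v\log|R_u|=\frac{\partial_v\rho^{n+1}}\mu,\qquad \partial_u\log R_v=\frac{\partial_u\rho^{n+1}}\mu,\qquad \partial_u\mu=\partial_u\rho^{n+1}-\frac{n\mu\theta^2}{R_u}. \tag{5.5}$$

All of these keep their form when $u$ or $v$ is relabeled.

We follow the mirror data inward until the first critical point of $R$, or until $w_\epsilon$ if there is none, and call this its *end*. For small $\epsilon$ the end lies beyond $x=-u_0$. By (ii), the area drops by at most $2\delta$ between these two points.

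The derivative $d\psi/dR$ is unbounded at the end. Indeed, at a critical point of $R$ we have $kwH'=2nH\neq0$, so $d\psi/dw\neq0$. If there is no critical point, $\psi$ diverges over a finite range of $R$.

Let $\mathcal W$ be the region $u\geq u_0$, $-u\le v\le v_1$, where $u$ runs over the rays that start before the end of the data.

**Lemma 3.** *The solution exists and is analytic on $\mathcal W$. The rays of constant $u$ can be relabeled by*

$$s=R(u_0,v_1)-R(u,v_1)\in[0,s_*),\qquad s_*\le C\delta.$$

*With this label, let $\theta_0(s)$ and $\theta_1(s)$ be the values of $\theta$ on the initial surface and on $v=v_1$. Put*

$$E=\int_0^s\theta_1^2\,ds,\qquad \Theta_0=\int_0^s|\theta_0|\,ds.$$

*Then $\theta_0$ is unbounded, and*

$$\kappa(s,v_1)\le Ce^{-nE},\qquad |\theta_1-\theta_0|\le C_\epsilon(1+\Theta_0). \tag{5.6}$$

*Proof.* For $-T<x<0$ the background satisfies $\mu\geq4c$ for some $c>0$. This follows from the explicit expressions $\mu=\rho^{n+1}+M$ for the black hole and the Poincare patch, and

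$$\mu=\rho^{1-n}\left(|r|^n+\frac{(n-1)M}{2n|r|}\right)^2$$

for the soliton. So on $u=u_0$ the perturbed solution has $\mu\geq3c$ and $R_u<0<R_v$.

On the initial surface the constraint is $d\mu/d\rho=(n+1)\rho^n-\mu\rho\,(d\psi/d\rho)^2$. Going inward, $\mu$ can therefore decrease by no more than $\rho^{n+1}$ does. Hence $\mu\geq2c$ up to the end of the data.

Suppose that $\mu\geq c$ in the past of some point of $\mathcal W$. By (5.5), $R_u$ and $R_v$ keep their signs there, so $\rho\le\rho(u_0,v_1)\le C$ and $R\geq R_\epsilon$. The first equation in (5.5) gives

$$1\le\frac{R_u(u,v)}{R_u(u,-u)}\le C. \tag{5.7}$$

Thus the area drops by at most $C\delta$ along any ray of constant $v$ in $\mathcal W$. The third equation gives $\partial_u\mu\geq\partial_u\rho^{n+1}$, so $\mu\geq2c-C\delta>c$. This improves the assumption. The second equation shows that $R_v$ changes by a factor $e^{O(\delta)}$ along these rays.

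On any closed range of $u$, the last two equations in (5.4) are now linear with bounded coefficients, so $\theta$ and $\zeta$ are bounded. Then (5.5) bounds $\mu$ above, and so $\Omega^2$ is bounded above and below. Finally, $\partial_u\partial_v\log\Omega^2$ is determined by quantities already bounded, so the first derivatives of $\Omega$ are bounded. The solution therefore extends over all of $\mathcal W$, and $s_*\le C\delta$.

On $v=v_1$ we have $R_s=-1$. Hence $\kappa=2/(n\mu)$ and $\partial_s\log\mu\geq n\theta_1^2-C$, which proves the first estimate in (5.6).

By (5.7), $s$ is bi-Lipschitz equivalent to the area at the starting point of the ray. Time symmetry then makes $\theta_0$ equal to $d\psi/dR$ times a factor of fixed sign whose size is bounded above and below, for fixed $\epsilon$. So $\theta_0$ is unbounded.

For the second estimate, label the rays of constant $v$ that start on the initial surface of $\mathcal W$ by $v=-s$, and shift the remaining labels to match. Then $\mathcal W$ has finite extent, $R_s/R$ and $R_v/R$ are bounded by $C_\epsilon$, and $|\zeta|=|\theta_0|$ on the initial surface. With $Z(s)=\int|\zeta(s,v)|\,dv$, (5.4) gives

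$$\sup_v|\theta-\theta_0|\le C_\epsilon Z,\qquad Z(s)\le C_\epsilon\Big(1+\Theta_0(s)+\int_0^sZ\Big).$$

Gronwall's inequality completes the proof. ∎

### 5.5 Going around the boundary

Equations (5.4) are singular at $z=0$, but they are regular on the contour $\Gamma$. Let $\|\cdot\|$ be the supremum norm on $\Gamma$.

**Lemma 4.** *The functions $z$, $\psi$ and $\log\kappa$ continue to $v\in\Sigma$ for all $u\geq u_1$ up to $s=s_*$. They are holomorphic in $v$, analytic in $u$, and solve Einstein's equation. For $0\le s<s_*$, $z$ has a single zero in $\Sigma$, $|z_v|$ is bounded below on $\Sigma$, and*

$$\|\kappa\|\le Ce^{-E},\qquad \|\theta-\theta_1\|\le C\|\zeta\|,\qquad \|\zeta\|\le C\Big(1+\int_0^s|\theta_1|\Big). \tag{5.8}$$

*Proof.* Cut $\Gamma$ open at $v_1$, where the solution is already known. Given $\rho_v$ and $\psi_v$ on $\Gamma$ at some $u$, integration from $v_1$ gives $\rho$ and $\psi$. The first three equations in (5.4) then give $\kappa$, $R_u$ and $\theta$ in turn. The second and fourth give the $u$ derivatives of $\rho_v$ and $\psi_v$.

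This is an ordinary differential equation in the Banach space of pairs of continuous functions on the cut contour. It is analytic as long as $\rho$ and $\rho_v$ do not vanish, so its solutions are analytic in $u$. We start it at $u_1$ with the values from Lemma 2. By continuous dependence, for small $\epsilon$ it reaches $u_0$ and is close to the background there. The background bounds on $\Gamma$ are uniform in $u_0$.

For $s\geq0$ we use a continuity argument. Assume that $\|\kappa\|\le K$, and that $\rho$ and $\rho_v$ differ from their values at $s=0$ by at most half of their initial minimum modulus. The second equation in (5.4) gives

$$\|R_s\|\le C(1+K),\qquad \|\partial_s\log R_v\|\le CK.$$

So $\rho$ and $\rho_v$ change by only $O((1+K)\delta)$. This improves the assumption on them once $K\delta$ is small.

The last two equations in (5.4) give $\|\theta-\theta_1\|\le C(1+K)\|\zeta\|$ and $\|\zeta_s\|\le C\|\theta\|$. By Gronwall's inequality and Cauchy-Schwarz,

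$$\|\zeta\|\le Ce^{C(1+K)\delta}\Big(1+\int_0^s|\theta_1|\Big),\qquad \Big(\int_0^s|\theta_1|\Big)^2\le C\delta E.$$

Take $\delta$ so small that the exponential factor is at most two. The first equation in (5.4), together with (5.6), then gives

$$\|\kappa\|\le C\exp(-nE+C+C\delta E)\le C_1e^{-E},$$

where $C_1$ does not depend on $K$. Choosing $K=2C_1$, and then $\delta$, closes the argument. The solution on $\Gamma$ therefore exists for all $s<s_*$ and obeys (5.8).

We now fill in the contour. Boundary values of functions holomorphic inside $\Sigma$ and continuous on it form a closed subspace of the continuous functions on the cut contour. For $u$ near $u_1$, Lemma 2 shows that $z$, $\psi$, their $v$ derivatives, and $\log\kappa$ lie in this subspace. Any bounded linear functional that annihilates the subspace gives an analytic function of $u$ which vanishes near $u_1$, and hence everywhere. So these functions lie in the subspace for all $u$.

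Their extensions are jointly analytic in $u$ and in $v$ inside $\Sigma$. Einstein's equation, and reality for real $v$, persist by analytic continuation in $u$.

Finally, for $s\geq0$ the functions $z$ and $z_v$ differ on $\Gamma$ from their background values at $u_0$ by $O(\delta)+o(1)$. By the maximum principle the same is true on $\Sigma$. So $|z_v|$ is bounded below, and by Rouché's theorem $z$ has exactly one zero, which must be real. The same reasoning applies for $u_1\le u\le u_0$. ∎

### 5.6 The singularity

By Lemma 4 the boundary $z=0$ is an analytic curve for all $s<s_*$. Let $\tau$ be its proper time in the metric $h$. Since $|\nabla z|^2=1$ there, $d\tau=\kappa\,ds$.

Along the rays of constant $u$, expand

$$\psi=\sum_{j\geq0}\psi_j(\tau)z^j.$$

Then $\log F$ is a constant multiple of $\psi_0$, and $dt=F^{(n-k)/2n}d\tau$.

In the coordinates $(\tau,z)$ we have $h=-g(U\,d\tau^2+2\,d\tau\,dz)$, with $g=U=1$ at $z=0$. Equations (5.2) give

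$$g_z=-z\psi_z^2\,g,\qquad zU_z=(n+1)(U-g),\qquad (2z\partial_z-n)\psi_\tau=(z\partial_z-n)(U\psi_z).$$

The first two show that, for $1\le i\le n$, the coefficient $U_i$ of $z^i$ in $U$ is a polynomial in $\psi_1,\dots,\psi_{i-1}$, and that $U_1=0$. The coefficient of $z^j$ in the third is

$$(n-2j)\,\dot\psi_j=(n-j)\Big[(j+1)\psi_{j+1}+\sum_{i=2}^{j}(j+1-i)\,U_i\,\psi_{j+1-i}\Big],$$

where a dot denotes $d/d\tau$. Hence $\psi_1=\dot\psi_0$, and by induction

$$\psi_j=c_j\,\psi_0^{(j)}+\big(\text{polynomial in }\dot\psi_0,\dots,\psi_0^{(j-1)}\big),\qquad c_j\neq0,\qquad 1\le j\le n/2. \tag{5.9}$$

The same coefficients are also given by residues:

$$\psi_j=\frac1{2\pi ij}\oint_\Gamma z^{-j}\psi_v\,dv,\qquad\text{so that}\qquad |\psi_j|\le C\|\zeta\|\quad(1\le j\le n/2). \tag{5.10}$$

**Proof of (a).** By (5.8), (5.10) and the maximum principle, on the boundary we have $\kappa\le Ce^{-E}$ and $|\dot\psi_0|\le C(1+\sqrt E)$. The final stretch $0\le s<s_*$ therefore satisfies

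$$\int d\tau\le C\delta,\qquad \int|\dot\psi_0|\,d\tau\le C\int_0^{s_*}(1+\sqrt E)\,e^{-E}ds\le C\delta.$$

Before this stretch the solution converges to the background, for which $F=1$ and $t=u$. Let $t_\epsilon$ be the value of $t$ at $s_*$. Taking $\epsilon\to0$ and then $u_0\to T$ proves (a).

Since $F$ is bounded above and below on a finite interval, it also follows that $F^{(j)}$ is bounded if and only if $\psi_0^{(j)}$ is.

**Proof of (b).** For $j=n/2$, (5.10) reads

$$\psi_{n/2}=\frac{(-1)^{n/2}}{\pi in}\oint_\Gamma\zeta\,dv.$$

Differentiate in $s$, using $\zeta_s=\frac n2(z_v/z)\,\theta$ from (5.4). On $\Gamma$ we have $\theta=\theta_1+O(\|\zeta\|)$, and $\oint z_v\,dv/z=2\pi i$. With (5.6) and (5.8) this yields

$$\frac{d\psi_{n/2}}{ds}=(-1)^{n/2}\,\theta_0+\mathcal E,\qquad |\mathcal E|\le C_\epsilon(1+\Theta_0). \tag{5.11}$$

Suppose that $F^{(n/2+1)}$ is bounded. Then $\dot\psi_{n/2}$ is bounded by (5.9), and so is $d\psi_{n/2}/ds=\kappa\dot\psi_{n/2}$. Equation (5.11) gives

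$$|\theta_0|\le C_\epsilon\Big(1+\int_0^s|\theta_0|\Big).$$

By Gronwall's inequality $\theta_0$ is bounded, which contradicts Lemma 3.

**Proof of (c).** If the data ends at a critical point of $R$, then $\psi$ has finite variation up to the end, so $\Theta_0$ is bounded. By (5.6), (5.8) and (5.10), the coefficients $\psi_1,\dots,\psi_{n/2}$ are bounded. Solving (5.9) successively shows that $\psi_0^{(n/2)}$ is bounded.

In the other case $\psi$ diverges monotonically at the end. So $\theta_0$ eventually has a fixed sign, and $\Theta_0\to\infty$. If $F^{(n/2)}$ were bounded, then $\psi_{n/2}$ would be bounded by (5.9). Integrating (5.11) would give $\Theta_0\le C_\epsilon(1+\int_0^s\Theta_0)$, and $\Theta_0$ would be bounded. This contradiction completes the proof of the theorem. ∎

## 6 Discussion

We have shown that small perturbations of three static solutions make the analytic boundary metric singular in finite time, in every even dimension.

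The role of the mirror side is already visible in linear theory. In the four dimensional Poincare patch, a perturbation obeys $\Phi_{\eta\eta}=\Phi_{xx}-2\Phi_x/x$, and $\Phi_x/x$ solves the flat wave equation. For time symmetric data $\Phi_0$ this gives

$$\Phi_{\eta\eta}(\eta,0)=-\frac{\Phi_0'(\eta)-\Phi_0'(-\eta)}{2\eta}.$$

An analytic boundary thus responds equally to the data at positive and at negative radius. Requiring the perturbation to be small outside the horizon controls only half of what the boundary sees.

The fact that $F$ stays near one is a nonlinear effect. An energy flux $E$ can raise $\dot\psi_0$ only to order $\sqrt E$, while it slows the boundary clock by a factor $e^{-E}$. The result is a continuous metric with divergent derivatives, much as in mass inflation [12] and weak null singularities [13].

Several questions are not settled by our argument:

1. What happens to polynomial perturbations with the opposite sign of $a_N$, or with $k(N+2)<2n$? The latter includes the six dimensional example with $k=1$ and only $a_4$ nonzero. In these cases the area can reach zero on the mirror side, and (ii) fails.
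2. Does the singularity persist at large amplitude? This includes $\alpha=r^2+a_2/r^2$ with $M=0$, where $a_2$ can be scaled to one.
3. Is there a similar result for global AdS, or in odd dimensions with logarithmic terms in the data?
4. The time (2.4) is a light travel time to a curvature singularity, as is the complex time that appears in thermal correlators [14]. Are the two related in the dual field theory?

## References

[1] H. Friedrich, *Einstein equations and conformal structure: existence of anti-de Sitter-type space-times*, J. Geom. Phys. 17 (1995) 125.

[2] A. Enciso and N. Kamran, *Lorentzian Einstein metrics with prescribed conformal infinity*, arXiv:1412.4376.

[3] D. A. Carranza and J. A. Valiente Kroon, *Construction of anti-de Sitter-like spacetimes using the metric conformal Einstein field equations: the vacuum case*, arXiv:1807.04212.

[4] G. T. Horowitz and D. Wang, *Gravitational corner conditions in holography*, arXiv:1909.11703.

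[5] G. T. Horowitz and D. Wang, *Consequences of analytic boundary conditions in AdS*, arXiv:2002.10609.

[6] J. Dunn and C. Warnick, *Stability of the toroidal AdS Schwarzschild solution in the Einstein–Klein-Gordon system*, arXiv:1807.04986.

[7] M. T. Anderson, *Existence and stability of even dimensional asymptotically de Sitter spaces*, arXiv:gr-qc/0408072.

[8] M. T. Anderson and P. T. Chruściel, *Asymptotically simple solutions of the vacuum Einstein equations in even dimensions*, arXiv:gr-qc/0412020.

[9] D. Christodoulou, *The problem of a self-gravitating scalar field*, Commun. Math. Phys. 105 (1986) 337.

[10] G. T. Horowitz and R. C. Myers, *The AdS/CFT correspondence and a new positive energy conjecture for general relativity*, arXiv:hep-th/9808079.

[11] C. Fefferman and C. R. Graham, *Conformal invariants*, Astérisque, hors série (1985) 95.

[12] E. Poisson and W. Israel, *Internal structure of black holes*, Phys. Rev. D 41 (1990) 1796.

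[13] J. Luk, *Weak null singularities in general relativity*, arXiv:1311.4970.

[14] L. Fidkowski, V. Hubeny, M. Kleban and S. Shenker, *The black hole singularity in AdS/CFT*, arXiv:hep-th/0306170.
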